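\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{propn}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\begin{document}
\title{The minimal series of the Virasoro algebra in \mbox{characteristic $p$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang conjectured that the minimal series modules of the Virasoro algebra remain irreducible modulo all sufficiently large primes. We show that this fails for every one of them except the trivial module and the three modules of central charge $\frac12$. We also prove that, with two possible exceptions, a highest weight module which remains irreducible modulo infinitely many primes belongs to the unitary discrete series.
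\end{abstract}

\section{Introduction}

The irreducible highest weight modules $L(c,h)$ of the Virasoro algebra are labelled by a central charge $c$ and a weight $h$. Their characters in characteristic $0$ were found by Feigin and Fuchs \cite{ff}. The modules of the \emph{minimal series}, from which the minimal models of conformal field theory are built, are those with
\begin{equation}\label{eq:minimal}
c=1-\frac{6(a-b)^2}{ab},\qquad h=\frac{(ma-nb)^2-(a-b)^2}{4ab},\qquad 0<m<b,\quad 0<n<a,
\end{equation}
where $a,b\geq2$ are coprime. Such a module is unitary precisely when $|a-b|=1$ \cite{fqs,gko}, and is then said to lie in the \emph{unitary discrete series}.

Since the numbers \eqref{eq:minimal} are rational, these modules can be reduced modulo almost every prime $p$. The first question is whether the reduction is irreducible, or equivalently whether the classical character formula survives in characteristic $p$.

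Dong and Ren \cite{dongren} used free fermions to show that it does when $c=\frac12$ and $p\neq2,7$. Wang \cite{wang} then conjectured that minimal series modules remain irreducible as soon as $p$ exceeds an explicit bound. Jiao, Li and Mu \cite{jlm} studied the quotients of modular Virasoro vertex algebras by their $p$-centres. For affine Lie algebras, Brundan and Kleshchev \cite{bk} computed the Gram determinants of the basic representations of type $ADE$, which involve only finitely many primes. Beyond level one, Lai \cite{lai} found reducible Weyl modules at primes that need not be small. We know of no earlier result that decides whether a minimal series module with $c\neq0,\frac12$ is irreducible modulo almost all primes.

We settle this question for all rational $c$ and $h$, and Wang's conjecture turns out to be false for any choice of bound. The module $L(c,h)$ remains irreducible modulo almost all primes only if it is trivial or is one of the three modules of Dong and Ren. Outside the unitary discrete series, $L(c,h)$ is in fact \emph{reducible} modulo almost all primes, with the possible exception of two modules of central charge $-\frac{21}{4}$. Inside that series, the vacuum module is reducible modulo every prime $p>5a^2b^2$ unless $p\equiv\pm1\pmod a$ and $p\equiv\pm1\pmod b$. We do not decide what happens at the primes satisfying both congruences.

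Our argument has a parallel in the idea by which King \cite{king} determined the limiting blocks of the Brauer algebra. A parameter in characteristic $p$ has many lifts to characteristic $0$. Each lift has its own homomorphisms between standard modules, and all of these reduce to the same modular category. In our setting the weight $h$ has lifts on many of the curves where the Kac determinant vanishes, and each lift gives a singular vector in a modular Verma module. The difficulty is that these vectors may die in the minimal series quotient. We show that the quotient is reducible whenever the \emph{number} of lifts at a suitable level is odd, and we compute this parity by means of moves that cancel lifts in pairs.

Two ideas are borrowed. We follow the discriminant of a form through the Jantzen filtration, as Vogan \cite{vogan} and, for the Virasoro algebra, Kent \cite{kent} did with its signature; for finite groups, the connection between discriminants and modular reduction is studied by Nebe and Parker \cite{np}. The count of sign changes in Lemma \ref{lem:recip} is the observation behind Conway's river for binary quadratic forms \cite{conway}.

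Section 2 fixes notation and recalls what we need from characteristic $0$. Section 3 defines lifts and computes the parity of their number. Section 4 relates this parity to Gram determinants and proves the main result on the minimal series (Theorem \ref{thm:main}). Section 5 treats the remaining highest weights and gives the classification (Theorem \ref{thm:all}).

\section{Preliminaries}

Throughout, $p>3$ is a prime, $\nu$ is the $p$-adic valuation on $\QQ$, and $R=\ZZ_{(p)}$. We put $\Phi(q)=\prod_{i\geq1}(1-q^i)$ and write $\pi(N)$ for the number of partitions of $N$, so that $\Phi(q)^{-1}=\sum_N\pi(N)q^N$.

\subsection*{Highest weight modules and their reductions}

General references for this material are \cite{kr} and \cite{ik}.

A module of central charge $c$ is a vector space with operators $L_i$ $(i\in\ZZ)$ such that
\[ [L_i,L_j]=(i-j)L_{i+j}+\delta_{i,-j}\frac{i^3-i}{12}\,c. \]
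For $c,h\in\QQ$, the Verma module $M(c,h)$ over $\QQ$ is generated by a vector $v$ with $L_0v=hv$ and $L_iv=0$ for $i>0$. The monomials $L_{-i_1}\cdots L_{-i_k}v$ with $i_1\geq\dots\geq i_k>0$ form a basis. Those with $i_1+\dots+i_k=N$ span the subspace of \emph{level} $N$, on which $L_0$ acts by $h+N$.

A symmetric bilinear form is \emph{contravariant} if $L_i$ is adjoint to $L_{-i}$ for all $i$. There is a unique such form on $M(c,h)$ with $(v,v)=1$, and the quotient by its radical is the irreducible module $L(c,h)$. If a module $Y$ is the sum of finite dimensional $L_0$-eigenspaces $Y_\mu$, we write $\ch Y=\sum_\mu\dim Y_\mu\,q^\mu$.

Suppose that $c,h\in R$. The $R$-span of the monomials in $L(c,h)$ is a lattice $L^R(c,h)$, which is stable under every $L_i$ and on which the form takes values in $R$. The \emph{reduction} of $L(c,h)$ is the module $\FF_p\otimes_RL^R(c,h)$, graded by level. Its unique maximal graded submodule is the radical of the reduced form. We say that $L(c,h)$ \emph{remains irreducible modulo $p$} if this radical is zero. This happens if and only if the Gram determinant of $L^R(c,h)$ is a unit of $R$ at every level.

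\begin{rem*}
Nothing is gained by changing the lattice. By Nakayama's lemma, a graded stable lattice with irreducible reduction is generated by its level $0$ part, so it is a scalar multiple of $L^R(c,h)$.
\end{rem*}

\subsection*{The minimal series}

Fix $a,b,m,n,c,h$ as in \eqref{eq:minimal}, and define
\[ h(x)=\frac{x^2-(a-b)^2}{4ab},\qquad X=\{\varepsilon ma+\eta nb+2abi~|~\varepsilon,\eta\in\{1,-1\},\ i\in\ZZ\}. \]
An element $x\in X$ determines $\varepsilon$, $\eta$ and $i$, and we put $\sgn(x)=-\varepsilon\eta$. We have $X=-X$, and no element of $X$ is divisible by $a$ or by $b$. Moreover $h=h(ma-nb)$, and $h(x)-h$ is a non-negative integer for all $x\in X$. These definitions are unchanged if $(a,n)$ is exchanged with $(b,m)$.

We use the following two results. The first is the Kac determinant formula, with its leading constant.

\begin{thm}[{\cite[Lecture 8]{kr}}]\label{thm:kac}
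For any $h'$, the Gram determinant of the monomial basis of $M(c,h')$ at level $N$ is
\[ \prod_{r,s\geq1,\ rs\leq N}\Big(2rs\big(h'-h(ra-sb)\big)\Big)^{\pi(N-rs)}. \]
\end{thm}

\begin{thm}[{\cite{ff}; see also \cite[Chapter 6]{ik}}]\label{thm:ff}~
\begin{enumerate}
\item[(i)] If $x\in X$, then every composition factor of $M(c,h(x))$ has the form $L(c,h(x'))$ with $x'\in X$.
\item[(ii)] We have $\Phi(q)\ch L(c,h)=\Theta(q)$, where $\Theta(q)=\sum_{x\in X,\,x>0}\sgn(x)q^{h(x)}$.
\item[(iii)] Suppose that $L(c',h')$ is not in the minimal series. Then $\Phi(q)\ch L(c',h')$ equals $G(q)$ or $G(q)\pm\Theta(q)$, where $G$ is a non-zero finite linear combination of powers of $q$, and $\Theta$ is the series in (ii) for some $a,b,m,n$.
\end{enumerate}
\end{thm}

\section{Counting lifts}

In this section $P$ is a positive integer prime to $ab$, and $\Delta$ is a positive integer which is not a square. Later $P$ will be a power of $p$, and $\Delta=(ma-nb)^2+4abN$ will record a level $N$ of $L(c,h)$.

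\begin{definition*}
A \emph{$P$-lift of degree $\Delta$} is a triple $(x,r,s)$, with $x\in X$ and $r,s$ positive integers, such that
\[ x^2+4ab\,rs=\Delta\qquad\text{and}\qquad x+ra-sb\equiv0\pmod P. \]
We write $\ell_P(\Delta)$ for the number of such triples.
\end{definition*}

The name comes from the identity
\begin{equation}\label{eq:factor}
4ab\big(h(ra-sb)-h(x)\big)=(x+ra-sb)(-x+ra-sb).
\end{equation}
For a $p$-lift it shows that $h(ra-sb)$ is another lift to characteristic $0$ of the weight $h(x)$ modulo $p$. The Verma module with this new weight has a singular vector at level $rs$. As in \cite[Lemma 4.1]{king}, this gives a singular vector in the reduction of $M(c,h(x))$, which is one of the Verma modules in the character formula for $L(c,h)$. The equation involving $\Delta$ says that $h(x)+rs=h+N$.

\begin{example}\label{ex:ly}
Take $a=5$, $b=2$ and $m=n=1$, which gives the Lee--Yang vacuum module $L(-\frac{22}{5},0)$. Then $X=\{\pm3,\pm7,\pm13,\pm17,\dots\}$.

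At level $6$ we have $\Delta=249$, and the only $31$-lift is $(3,6,1)$. At level $39$ we have $\Delta=1569$, and there are twenty-four $7$-lifts. Three of these are $49$-lifts, namely $(3,39,1)$, $(7,19,2)$ and $(17,8,4)$, and none is a $343$-lift.
\end{example}

Our first step is to replace $\ell_P(\Delta)$ by quantities that depend only on the residue of $P$ modulo $ab$. For positive integers $w$ and $D$, let $e(w,D)$ be the number of triples $(j,s,x)$, with $j,s$ positive integers and $x\in X$, such that
\begin{equation}\label{eq:e}
js=D,\qquad x\equiv sb+jP\pmod a,\qquad x-2sb=\pm w.
\end{equation}
Let $e'(w,D)$ be defined in the same way with $a$ and $b$ exchanged. For a positive integer $z$ put
\[ E_P(w,z)=e(w,z/b)+e'(w,z/a), \]
where a term is zero if its second argument is not an integer.

The number $E_P(w,z)$ depends on $P$ only modulo $ab$, and on $w$ only up to sign modulo $2ab$. It is zero if $ab$ divides $w$. So whenever $E_P(w,z)$ is odd, we may assume that $0<w<ab$.

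\begin{lemma}\label{lem:recip}
We have
\[ \ell_P(\Delta)\equiv\sum_{\substack{w,z\geq1\\ w^2+4Pz=\Delta}}E_P(w,z)\pmod 2. \]
\end{lemma}

\begin{proof}
Let $T$ be the set of triples $(A,B,C)\in a\ZZ\times b\ZZ\times P\ZZ$ for which $x=C-A-B$ lies in $X$ and $x^2-4AB=\Delta$. Then $T=-T$, and on $T$ we have
\[ \Delta=(C-A-B)^2-4AB=(A-B-C)^2-4BC=(B-A-C)^2-4AC. \]
Since $\Delta$ is not a square, none of $A,B,C$ is zero. Let $t_{AB}$ be the number of pairs $\pm(A,B,C)$ in $T$ with $AB<0$, and define $t_{BC}$ and $t_{AC}$ likewise. The displayed equations show that these numbers are finite. In any triple, either none or exactly two of the products $AB$, $BC$, $AC$ are negative. Therefore
\[ t_{AB}\equiv t_{BC}+t_{AC}\pmod2. \]

If $AB<0$, choose the sign so that $A=ra$ and $B=-sb$ with $r,s\geq1$. Then $C=x+ra-sb$, and so $t_{AB}=\ell_P(\Delta)$.

If $BC<0$, choose the sign so that $B=-sb$ and $C=jP$ with $j,s\geq1$. Then $A=sb+jP-x$, and $A-B-C=2sb-x$, which is non-zero as $b\nmid x$. Hence $t_{BC}$ is the sum of $e(w,D)$ over all $w,D\geq1$ with $w^2+4PbD=\Delta$. By symmetry, $t_{AC}$ is the sum of $e'(w,D)$ over all $w,D\geq1$ with $w^2+4PaD=\Delta$.
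\end{proof}

For the rest of the section, fix an integer $\kappa$ with
\[ P\equiv\kappa b\pmod a. \]
It is a unit modulo $a$. For $x=\varepsilon ma+\eta nb+2abi$, the congruence in \eqref{eq:e} becomes
\begin{equation}\label{eq:kappa}
s+\kappa j\equiv\eta n\pmod a.
\end{equation}
We state the remaining results for $e$. Each has a counterpart for $e'$, obtained by exchanging $(a,n)$ with $(b,m)$.

\begin{lemma}\label{lem:moves}
If $\kappa\equiv\pm1\pmod a$, then $e(w,D)$ is even for all $w$ and $D$.
\end{lemma}

\begin{proof}
On the triples satisfying \eqref{eq:e}, consider the move $(j,s,x)\mapsto(s,j,x')$, where
\[ x'=\begin{cases}2(j+s)b-x&\text{if }\kappa\equiv1,\\ x+2(j-s)b&\text{if }\kappa\equiv-1.\end{cases} \]
(When $a=2$ either formula may be used.) By \eqref{eq:kappa} we have $2(s+\kappa j)b\equiv2\eta nb\pmod{2ab}$. So modulo $2ab$ we have $x'\equiv-\varepsilon ma+\eta nb$ in the first case, and $x'\equiv\varepsilon ma-\eta nb$ in the second.

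In both cases $x'\in X$, the new triple satisfies \eqref{eq:kappa}, and $x'-2jb=\pm(x-2sb)$. The move is therefore an involution on the set counted by $e(w,D)$. It has no fixed point, because it changes $\varepsilon$ or $\eta$.
\end{proof}

To obtain a converse we need a formula for $e$.

\begin{lemma}\label{lem:formula}
Let $\alpha,\beta$ be integers with $\alpha+\beta=\pm n$, and let $w=|ma+(\alpha-\beta)b|$. Then
\[ e(w,D)=g_D(\alpha,\beta)+g_D(\beta,\alpha), \]
where $g_D(\alpha,\beta)$ is the number of triples $(j,s,\eta)$ with $j,s\geq1$, $\eta=\pm1$, $js=D$ and $(s,\kappa j)\equiv(\eta\alpha,\eta\beta)\pmod a$.
\end{lemma}

\begin{proof}
Write the elements of $X$ in the form $\varepsilon ma+\eta(\alpha+\beta)b+2abi$. Then $e(w,D)$ counts the factorisations $D=js$ together with signs $\varepsilon,\eta,\sigma$ such that $s+\kappa j\equiv\eta(\alpha+\beta)\pmod a$ and
\[ (\varepsilon-\sigma)ma+\big(\eta(\alpha+\beta)-\sigma(\alpha-\beta)-2s\big)b\equiv0\pmod{2ab}. \]
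The coefficient of $b$ is even, so $2b$ divides $(\varepsilon-\sigma)ma$. As $b\nmid ma$, this forces $\varepsilon=\sigma$. The congruence then says that $s\equiv\eta\alpha\pmod a$ if $\sigma=-\eta$, and that $s\equiv\eta\beta\pmod a$ if $\sigma=\eta$. These two cases give the two terms.
\end{proof}

\begin{propn}\label{prop:odd}
Suppose that $E_P(w,z)$ is even for all $w$ and all $z\leq a^2b^2$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $\kappa\equiv\pm1\pmod a$;
\item[(ii)] $4\mid a$, $n=\frac a2$ and $\kappa\equiv1+\frac a2\pmod a$;
\item[(iii)] $a=8$, $n\in\{2,6\}$ and $\kappa\equiv3\pmod 8$.
\end{enumerate}
\end{propn}

\begin{proof}
Congruences are modulo $a$ unless we say otherwise.

\emph{Step 1. We have $\kappa n\equiv\pm n$.} Put
\[ f(d)=\#\{\eta=\pm1~|~d\equiv\eta n\}+\#\{\eta=\pm1~|~\kappa d\equiv\eta n\}, \]
and let $f'$ be the counterpart of $f$ modulo $b$. Lemma \ref{lem:formula} with $(\alpha,\beta)=(n,0)$, together with its counterpart, gives
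\[ E_P(ma+nb,abt)=\sum_{d\mid t}\big(f(d)+f'(d)\big). \]
By induction on $t$, the number $f(d)+f'(d)$ is even for $1\leq d\leq ab$. Choose $d$ in this range with $d\equiv n$ and $b\mid d$. Then $f'(d)=0$, so $f(d)$ is even. If $2n\neq a$, the first term of $f(d)$ is $1$, so the second is non-zero, as required. If $2n=a$, then $\kappa$ is odd and $\kappa n\equiv n$.

\smallskip
From now on assume that (i) fails, so that $a\geq5$. By Step 1, $\gamma=\gcd(n,a)$ is greater than $1$. Let $\kappa_0$ be the integer with $\kappa_0\equiv\pm\kappa$ and $2\leq\kappa_0<\frac a2$. Let $\alpha_+$ and $\alpha_-$ be the least non-negative residues of $n-\kappa$ and $-n-\kappa$. Both are congruent to $-\kappa$ modulo $\gamma$, so they are prime to $\gamma$ and in particular non-zero. Neither is congruent to $-\kappa$ modulo $a$.

\smallskip
\emph{Step 2. If $\alpha\in\{\alpha_+,\alpha_-\}$, then $\alpha\equiv\kappa$, or $\alpha=a-1$, or $\alpha=a-2$ and $\kappa_0\mid a-2$.} Let $\tau(D)$ be the number of positive divisors of $D$ lying in the four classes $\pm1,\pm\kappa$. Take $D=\alpha$ or $D=\alpha+a$, and apply Lemma \ref{lem:formula} to the pair $(\pm n-\kappa,\kappa)$ whose first entry is congruent to $\alpha$. The first term counts the divisors $j\equiv\pm1$ of $D$ and the second counts the divisors $s\equiv\pm\kappa$, since in each case the other congruence follows from $js\equiv\alpha$. As $a\nmid bD$, we get $E_P(w,bD)=\tau(D)$. Thus $\tau(\alpha)$ and $\tau(\alpha+a)$ are both even.

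Suppose that $\alpha\not\equiv\kappa$ and $\alpha\neq a-1$. The positive integers below $a$ in the four classes are $1$, $\kappa_0$, $a-\kappa_0$ and $a-1$. The last two exceed $\frac a2$ and differ from $\alpha$, so they do not divide $\alpha$. Since $\tau(\alpha)$ is even, $\kappa_0$ divides $\alpha$.

Now let $D=\alpha+a$. It lies in none of the four classes, its proper divisors are less than $a$, and it is not divisible by $\kappa_0$. If $D=t(a-\kappa_0)$, then $t\in\{2,3\}$, and reducing modulo $\kappa_0$ gives $\kappa_0\mid t-1$. So $t=3$ and $\kappa_0=2$, and $D<2a$ forces $a=5$ and $\alpha=4=a-1$, which we excluded. Since $\tau(D)$ is even, $a-1$ must divide $D$. Hence $D=2a-2$ and $\alpha=a-2$.

\smallskip
\emph{Step 3. Comparison of $\alpha_+$ and $\alpha_-$.} Suppose first that one of them is $a-2$ and that $\kappa_0\mid a-2$. Then $\gamma$ is odd, and the other is congruent to both $-2$ and $-\kappa$ modulo $\gamma$. It can therefore be neither $a-1$ nor congruent to $\kappa$, so it is also $a-2$. This gives $n=\frac a2$ and $\kappa\equiv\frac a2+2$, whence $\kappa_0=\frac a2-2$. Now $\kappa_0$ divides $a-2=2\kappa_0+2$, so $\kappa_0=2$. This is impossible, as $a$ is even and $\kappa_0$ is prime to $a$.

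So each of $\alpha_+,\alpha_-$ is congruent to $\kappa$ or to $-1$. If both are congruent to $-1$, then $n=\frac a2$ and $\kappa\equiv1+\frac a2$. Since $\kappa$ is odd we have $4\mid a$, and (ii) holds.

Otherwise one of them is congruent to $\kappa$. Then $n\equiv\pm2\kappa$, and the other is congruent to $-3\kappa$. As $a\nmid4$, we must have $3\kappa\equiv1$. Step 1 gives $2\kappa\equiv\pm2$, so that $2\equiv6\kappa\equiv\pm6$. Hence $a=8$, and (iii) holds.
\end{proof}

\section{The reduction of the minimal series}

We now connect the lifts of Section 3 with Gram determinants. Consider a module $Y$ over $\QQ$ of central charge $c$ which is the sum of finite dimensional eigenspaces $Y_\mu$ with $\mu\in h+\ZZ_{\geq0}$. Suppose that it carries a non-degenerate contravariant form. The Gram determinant $\det Y_\mu$ is defined up to a rational square, so the series
\[ \DD(Y)=\sum_\mu\nu(\det Y_\mu)\,q^\mu \]
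is well defined if its coefficients are read modulo $2$. All identities involving $\DD$ are to be understood in this way. If $L(c,h)$ remains irreducible modulo $p$, then $\DD(L(c,h))=0$.

\begin{lemma}\label{lem:devissage}
For $Y$ as above there are $u_\mu\in\FF_2$ such that
\[ \DD(Y)=\sum_\mu\Big([Y:L(c,\mu)]\,\DD(L(c,\mu))+u_\mu\ch L(c,\mu)\Big), \]
the sum being over those $\mu$ with $[Y:L(c,\mu)]\neq0$.
\end{lemma}

\begin{proof}
Let $\mu$ be least with $Y_\mu\neq0$, and choose $y\in Y_\mu$ with $(y,y)\neq0$. Then $y$ generates a highest weight submodule $Y'$, on which the form is $(y,y)$ times the standard one. The maximal submodule $I$ of $Y'$ is orthogonal to $Y'$, and in particular totally isotropic. The module $I^\perp/I$ inherits a non-degenerate form, and contains $Y'/I\cong L(c,\mu)$ as a non-degenerate submodule. Let $Y_1$ be the orthogonal complement of this submodule.

On each eigenspace the Gram determinants of $Y$ and $I^\perp/I$ agree up to a sign and a square. Therefore
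\begin{align*}
\DD(Y)&=\DD(L(c,\mu))+\nu\big((y,y)\big)\ch L(c,\mu)+\DD(Y_1),\\
\ch Y&=\ch L(c,\mu)+2\ch I+\ch Y_1.
\end{align*}
By the second equation, $Y$ and $L(c,\mu)\oplus Y_1$ have the same composition multiplicities modulo $2$, and every composition factor of $Y_1$ occurs in $Y$. Now repeat the argument with $Y_1$. Each step lowers the dimension of the lowest eigenspace, so each coefficient is accounted for after finitely many steps.
\end{proof}

\begin{propn}\label{prop:disc}
Let $L(c,h)$ be as in \eqref{eq:minimal}, and let $p\nmid ab$. Suppose that $N\geq1$ and that $\Delta=(ma-nb)^2+4abN$ is not a square. Then the coefficient of $q^{h+N}$ in $\Phi(q)\DD(L(c,h))$ is
\[ \sum_{k\geq1}\ell_{p^k}(\Delta)\pmod2. \]
If this sum is odd, then some Gram determinant of $L(c,h)$ at level at most $N$ has odd valuation, and the reduction of $L(c,h)$ is reducible.
\end{propn}

\begin{proof}
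Let $x\in X$ be positive. The Verma module of highest weight $h(x)+t$ over $\QQ[[t]]$ defines the Jantzen filtration of $M(c,h(x))$. Its $i$-th layer carries a non-degenerate contravariant form, obtained by dividing the form by $t^i$ and setting $t=0$. Let $Y^x$ be the orthogonal sum of the layers, so that $\ch Y^x=\ch M(c,h(x))$.

Choose an orthogonal basis over $\QQ[[t]]$ at each level. We see that each Gram determinant of $Y^x$ is, up to a square, the lowest non-zero coefficient of the corresponding determinant over $\QQ[[t]]$. Theorem \ref{thm:kac} then gives
\[ \Phi(q)\DD(Y^x)=\sum_{r,s\geq1}\nu\big(2rs\,\theta(x,r,s)\big)\,q^{h(x)+rs}, \]
where $\theta(x,r,s)=h(x)-h(ra-sb)$ if this is non-zero, and $\theta(x,r,s)=1$ otherwise. The factor $2rs$ may be dropped, because $p$ is odd and $\sum_{rs=d}\nu(rs)=2\sum_{r\mid d}\nu(r)$.

Apply Lemma \ref{lem:devissage} to each $Y^x$, and sum over the positive $x\in X$. By Theorem \ref{thm:ff}(ii), the sum $\sum_x[Y^x:L(c,\mu)]$ is odd for $\mu=h$ and even for every other $\mu$. So by Theorem \ref{thm:ff}(i), the series $\DD(L(c,h))$ differs from $\sum_x\DD(Y^x)$ by a possibly infinite linear combination of the characters $\ch L(c,h(x'))$ with $x'\in X$. By unitriangularity, this is also a combination of the characters $\ch M(c,h(x'))=q^{h(x')}/\Phi(q)$.

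Since $\Delta$ is not a square, $h+N$ is not of the form $h(x')$. The required coefficient is therefore
\[ \sum\nu\big(\theta(x,r,s)\big), \]
summed over positive $x\in X$ and $r,s\geq1$ with $x^2+4ab\,rs=\Delta$. In this sum $h(x)\neq h(ra-sb)$, since otherwise $\Delta=(ra+sb)^2$. Using \eqref{eq:factor} and $X=-X$, we may rewrite it as $\sum\nu(x+ra-sb)$, where $x$ now takes both signs. This equals $\sum_k\ell_{p^k}(\Delta)$.
\end{proof}

By Example \ref{ex:ly}, for instance, $L(-\frac{22}{5},0)$ is reducible modulo $31$ and modulo $7$. For large $p$ we can choose the level so that a single term of Lemma \ref{lem:recip} decides the parity.

\begin{cor}\label{cor:crit}
Let $P=p^k$ with $k\geq1$, and suppose that $E_{p^i}$ takes only even values for $1\leq i<k$. If $E_P(w,z)$ is odd for some $w,z$ with $p>4z+2ab$, then some Gram determinant of $L(c,h)$ has odd valuation.
\end{cor}

\begin{proof}
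We may take $0<w<ab$, so that $p\nmid2wz$. Put $\Delta=w^2+4Pz$. Since $4z<P-2w$, we have $\Delta<(P-w)^2$.

Suppose that $u\geq0$ satisfies $u^2\leq\Delta$ and $u^2\equiv\Delta\pmod P$. Then $u\equiv\pm w\pmod P$ and $u<P-w$, so $u=w$. In particular $\Delta$ is not a square, and Lemma \ref{lem:recip} applies to each $\ell_{p^i}(\Delta)$.

For $i<k$ every term of the sum in that lemma is even. For $i=k$ the only term is $E_P(w,z)$. For $i>k$ there are no terms, because $p\nmid z$. So $\sum_i\ell_{p^i}(\Delta)$ is odd. A lift $(x,r,s)$ of degree $\Delta$ therefore exists, and this shows that $\Delta=(ma-nb)^2+4abN$ with $N=h(x)-h+rs\geq1$. Proposition \ref{prop:disc} completes the proof.
\end{proof}

\begin{example}
Take $a=5$, $b=4$ and $m=n=1$, which gives the unitary module $L(\frac7{10},0)$. Let $P=p\equiv2\pmod5$, so that $\kappa=3$. Lemma \ref{lem:formula} with $(\alpha,\beta)=(-2,1)$ gives $E_p(7,4)=e(7,1)=1$. Here $\Delta=49+16p$. So for every such prime $p>56$, the reduction has a singular vector at a positive level which is at most $\frac{p+3}{5}$.
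\end{example}

Call the label $(m,n)$ \emph{special} if $4\mid a$ and $n=\frac a2$, or $a=8$ and $n$ is even, or one of these holds with $(b,m)$ in place of $(a,n)$. The label $(1,1)$ of the vacuum module is never special. Our main result is the following.

\begin{thm}\label{thm:main}
Let $L(c,h)$ be the minimal series module given by \eqref{eq:minimal}.
\begin{enumerate}
\item[(a)] Suppose that $(m,n)$ is not special and that $p>5a^2b^2$. If $L(c,h)$ remains irreducible modulo $p$, then
\[ |a-b|=1,\qquad p\equiv\pm1\pmod a,\qquad p\equiv\pm1\pmod b. \]
\item[(b)] If $|a-b|>1$, and $(c,h)$ is neither $(-\frac{21}{4},-\frac7{32})$ nor $(-\frac{21}{4},\frac{25}{32})$, then $L(c,h)$ is reducible modulo all but finitely many primes.
\item[(c)] If $\{a,b\}$ is neither $\{2,3\}$ nor $\{3,4\}$, then there is a set of primes $p$ of positive density for which some Gram determinant of $L(c,h)$ has odd $p$-adic valuation. In particular $L(c,h)$ is reducible modulo each of them.
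\end{enumerate}
\end{thm}

\begin{proof}
Note that $p>5a^2b^2$ implies $p>4z+2ab$ for all $z\leq a^2b^2$.

(a) By Corollary \ref{cor:crit} with $k=1$, the hypothesis of Proposition \ref{prop:odd} holds for $P=p$. As the label is not special, that proposition and its counterpart give $p\equiv\pm b\pmod a$ and $p\equiv\pm a\pmod b$. By Lemma \ref{lem:moves} and its counterpart, $E_p$ then takes only even values.

We may therefore repeat the argument with $k=2$, obtaining $p^2\equiv\pm b\pmod a$ and $p^2\equiv\pm a\pmod b$. It follows that $p$ and $b$ are congruent to $\pm1$ modulo $a$, and that $p$ and $a$ are congruent to $\pm1$ modulo $b$. The smaller of $a,b$ is at least $2$ and is congruent to $\pm1$ modulo the larger, so $|a-b|=1$.

(b) By symmetry assume that $2\leq b\leq a-2$. We claim that $E_1$ takes an odd value. If not, apply Proposition \ref{prop:odd} with $P=1$. In each of its three cases $\kappa^2\equiv1\pmod a$, and so $\kappa\equiv b\pmod a$. Case (i) is then impossible.

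In case (ii), $b=1+\frac a2$ is odd and $a\equiv-2\pmod b$. Since $b$ is odd, the counterpart of Proposition \ref{prop:odd} gives $a\equiv\pm1\pmod b$. So $b=3$ and $a=4$, contrary to $b\leq a-2$. In case (iii) we have $(a,b)=(8,3)$ and $|ma-nb|\in\{2,10\}$, which gives the two excluded modules. This proves the claim.

For each unit $P$ modulo $ab$ such that $E_P$ takes an odd value, fix a pair $(w,z)$ at which it does so. Let $p$ exceed $4z+2ab$ for all of these finitely many pairs. Some power of $p$ is congruent to $1$ modulo $ab$, so there is a least $k\geq1$ for which $E_{p^k}$ takes an odd value. Corollary \ref{cor:crit} applies to this $k$.

(c) One of $a,b$, say $a$, lies outside $\{2,3,4,6\}$, so there are at least four units modulo $a$. For the given $n$, Proposition \ref{prop:odd} allows at most three of them. Let $\kappa$ be a unit that it does not allow. For every prime $p>5a^2b^2$ with $p\equiv\kappa b\pmod a$, some $E_p(w,z)$ with $z\leq a^2b^2$ is odd. The result follows from Corollary \ref{cor:crit} with $k=1$ and Dirichlet's theorem.
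\end{proof}

\begin{rem*}
If the three conditions in (a) hold, then Lemmas \ref{lem:recip} and \ref{lem:moves} show that every $\ell_{p^k}(\Delta)$ is even. So Proposition \ref{prop:disc} gives no obstruction at these primes, and we have not proved a converse to (a). Nor do we know whether the two modules excluded in (b) are true exceptions, although (c) applies to them.
\end{rem*}

\section{Arbitrary highest weights}

Outside the minimal series there is a simpler obstruction: the module is too large for the $p$-centre to act trivially on it. The $p$-centre of the Virasoro algebra is well known (see \cite{jlm}), and we check directly the part that we need.

\begin{propn}\label{prop:nonmin}
Let $c,h\in R$. If $L(c,h)$ is not in the minimal series, then it is reducible modulo $p$.
\end{propn}

\begin{proof}
Let $i>0$ be prime to $p$. In characteristic $p$, the operator $[L_{-i}^p,L_j]=(\operatorname{ad}L_{-i})^pL_j$ is equal to
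\[ \prod_{k=0}^{p-1}\big((k-1)i-j\big)\,L_{j-pi} \]
plus a scalar. The product is zero, as its factors run through all residues modulo $p$. The scalar can occur only if $j=pi$, and it is then a multiple of the factor with $k=1$, which is $-j=0$. So $L_{-i}^p$ commutes with every $L_j$.

Suppose that the reduction is irreducible. The image of $L_{-i}^p$ is a graded submodule with no vector of level $0$, so it is zero. Hence the reduction is spanned by the monomials in which each $L_{-i}$ with $p\nmid i$ occurs fewer than $p$ times. For real $0<q<1$ this gives
\[ 0<q^{-h}\Phi(q)\ch L(c,h)\leq\prod_{p\nmid i}(1-q^{pi}). \]
Thus $\Phi(q)\ch L(c,h)$ tends to zero faster than any power of $1-q$ as $q\to1$.

The same is true of each series $\Theta(q)$, by Poisson summation, since $\sgn$ (extended by zero) is an even periodic function on $\ZZ$ with mean zero. So it is true of the function $G(q)$ in Theorem \ref{thm:ff}(iii). But $G$ is analytic at $q=1$ and not identically zero, which is a contradiction.
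\end{proof}

Together with Theorem \ref{thm:main}, this gives the classification.

\begin{thm}\label{thm:all}
Let $c,h\in\QQ$.
\begin{enumerate}
\item[(a)] The module $L(c,h)$ remains irreducible modulo all but finitely many primes if and only if $(c,h)$ is one of $(0,0)$, $(\frac12,0)$, $(\frac12,\frac12)$ and $(\frac12,\frac1{16})$.
\item[(b)] If $L(c,h)$ remains irreducible modulo infinitely many primes, then either it lies in the unitary discrete series, or $c=-\frac{21}{4}$ and $h\in\{-\frac7{32},\frac{25}{32}\}$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop:nonmin} we need only consider the minimal series. Part (b) is then Theorem \ref{thm:main}(b). The four pairs in (a) are those with $\{a,b\}=\{2,3\}$ or $\{3,4\}$, so the condition in (a) is necessary by Theorem \ref{thm:main}(c).

Conversely, $L(0,0)$ is one-dimensional. For $c=\frac12$ and $h=0,\frac12,\frac1{16}$, it is shown in \cite{dongren} that the irreducible modules in characteristic $p\neq2,7$ have the same fermionic realisations as in characteristic $0$. They therefore have the same graded dimensions.
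\end{proof}

We end with a consequence for the vertex operator algebras $L(c,0)$ of the minimal models.

\begin{cor}
Let $c$ be as in \eqref{eq:minimal}, with $c\neq0,\frac12$. For infinitely many primes the reduction of $L(c,0)$ is not completely reducible as a module over itself, and so is not a rational vertex algebra. Moreover, for a number field $F$ and an integer $S\geq1$, no graded $\mathcal O_F[1/S]$-lattice in $F\otimes_\QQ L(c,0)$ is self-dual for the contravariant form.
\end{cor}

\begin{proof}
Let $p$ be one of the primes in Theorem \ref{thm:main}(c). The reduction has a unique maximal graded submodule, and this is non-zero, which proves the first statement.

For the second, choose such a prime which is unramified in $F$ and does not divide $S$, and localise at a prime of $F$ above it. At some level the Gram determinant has odd valuation with respect to every $F$-basis, so it is never a unit.
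\end{proof}

\end{document}
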